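\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title{Closed-form evolution of the soft terms of the minimal supersymmetric
standard model with arbitrary $R$-parity violating couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 1--loop renormalization group equations for universal soft terms are
integrated with all 45 complex $R$-parity violating couplings and the full
Yukawa matrices. The scalar mass matrices equal an explicit quartic polynomial
in the low energy couplings, plus a remainder. The remainder vanishes for any
flavour structure and any strength of the $LLE$, $LQD$ or $UDD$ couplings,
provided that operators of different types share no field. In all other cases
it obeys an explicit bound which stays finite up to the Landau pole. Sharp
flavour independent limits on the couplings are also proved, and their largest
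possible influence on a benchmark spectrum is bracketed.
\end{abstract}

\maketitle

\section{Introduction}

Without $R$-parity the Minimal Supersymmetric Standard Model (MSSM) contains 45
additional complex trilinear couplings. All of them enter the renormalization
group equations (RGE) that determine the superparticle masses.
G\'o\'zd\'z and Kami\'nski \cite{GK} integrated the RGE numerically for sample
couplings, which they restricted to 0.015 at the weak scale, and found that the
spectrum hardly moves. The complete 1-- and 2--loop equations have since been
obtained \cite{ADD03,JJK}, and numerical programs are available \cite{AB}. Scans,
usually with one coupling at a time, show that larger couplings can reorder the
spectrum \cite{ADD03,Dercks}. A scan cannot cover 90 real dimensions, so a
statement about all flavour structures calls for an analytic solution.

The known analytic solutions restrict the Yukawa sector. The classic one
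\cite{ILM} retains only the top coupling, as does its extension to flavour
dependent soft terms \cite{BS}. For the top, bottom and tau couplings there are
approximate formulae, tested against numerical integration \cite{COPW,CK}, and
exact but iterative ones \cite{AM,KM}. The iterative method assumes diagonal
anomalous dimensions. It has been applied to $R$-parity violating sectors with
up to 13 Yukawa couplings \cite{MM}. At one special ratio of the boundary soft
terms, the masses are known in terms of the running anomalous dimensions
\cite{CJO}, again with off-diagonal entries omitted.

Here we remove the restrictions on flavour. The Yukawa equations are not solved,
because it turns out that they need not be: the soft terms can be written
directly in terms of the \emph{low energy} couplings. To our knowledge both the
exact solution for an arbitrary flavour tensor and the error bound for the
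complete model are new. Two known ideas guide the derivation. Soft terms are
derivatives of the supersymmetric flow with respect to its initial values
\cite{spurion}, and a single linear operator governs the stability of Yukawa
couplings, trilinear terms and masses \cite{JJ}. We work at one loop and without
thresholds.

Section II fixes the notation and collects some algebraic facts. Section III
contains the solution, its proof, and its application to the benchmark of
\cite{GK}. The limitations are stated in Section IV.

\section{Theory}

We write $W=\frac16Y^{ijk}\Phi_i\Phi_j\Phi_k+\frac12\mu^{ij}\Phi_i\Phi_j$ and
denote the soft terms by $h^{ijk}$, $b^{ij}$ and $m^2$, as in \cite{MV}. The
doublet $H_1$ is treated as a fourth lepton doublet $L_0$. The species
$S=Q,\bar U,\bar D,L,\bar E,H_2$ have gauge dimensions $d_S=6,3,3,2,1,2$ and
$f_S=3,3,3,4,3,1$ flavours, which makes 49 components. All tensors and matrices
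below are gauge invariant, so a matrix consists of one flavour block per species.

A symmetric tensor splits into four \emph{classes}, $X=\sum_aX_a$, listed in
Table~\ref{tab1}. The couplings $\lambda,\lambda',\lambda''$ are the
$\mathbf\Lambda_E,\mathbf\Lambda_D,\mathbf\Lambda_U$ of \cite{GK}. Let $|X_a|^2$
be the sum of the squared moduli of the independent flavour components, and put
$x_a=|Y_a|^2$. For example,
$x_e=\sum|(Y_E)_{ij}|^2+\sum_{i<j,k}|\lambda_{ijk}|^2$.

\begin{table}[h]
\caption{\label{tab1}The four classes. The entries $\nu_{aS}$ and $\omega_{aS}$
refer to the distinct species in the order in which they appear in the operator.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$a$ & operator & couplings & $G_a$ & $\nu_{aS}$ & $\omega_{aS}$ & $\eta_a$ & $k_a$\\
\hline
$u$ & $Q\bar UH_2$ & $Y_U$ & $\frac{16}3g_3^2+3g_2^2+\frac{13}{15}g_1^2$
 & 1, 2, 3 & 6, 12, 18 & 6 & 4\\
$d$ & $LQ\bar D$ & $Y_D,\lambda'$ & $\frac{16}3g_3^2+3g_2^2+\frac7{15}g_1^2$
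 & 3, 1, 2 & 18, 6, 12 & 6 & 7/4\\
$e$ & $LL\bar E$ & $Y_E,\lambda$ & $3g_2^2+\frac95g_1^2$
 & 1, 2 & 4, 4 & 6 & 5/3\\
$w$ & $\bar U\bar D\bar D$ & $\lambda''$ & $8g_3^2+\frac45g_1^2$
 & 2, 2 & 12, 24 & 10 & 10/3
\end{tabular}
\end{ruledtabular}
\end{table}

For a matrix $v$, let $v\cdot X$ be the sum of the actions of $v$ on each index
of $X$. Define
\begin{equation}
B(X,Z)^i{}_j=\tfrac12X^{ipq}(Z^{jpq})^*,\qquad
\mathsf S(X,Z)=\tfrac12[B(X,Z)+B(Z,X)].
\end{equation}
No two classes have two legs in common, so $B(X_a,Z_b)=0$ for $a\ne b$. For
Hermitian $v$ we set
\begin{equation}
P_a=B(Y_a,Y_a),\quad \mathsf H_av=\mathsf S(v\cdot Y_a,Y_a),\quad
P=\sum_aP_a,\quad \mathsf H=\sum_a\mathsf H_a .
\end{equation}
Thus $P_a\ge0$ is the usual Yukawa part of the anomalous dimension. For instance,
the $L$ block of $P_d$ is $3\sum_{jk}\lambda'_{\alpha jk}\lambda'^*_{\beta jk}$,
with $\lambda'_{0jk}$ standing for $Y_D$. The gauge part is
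$G=2\sum_ig_i^2C_i$, where $C_i$ are the quadratic Casimirs, and
$G\cdot Y_a=G_aY_a$. We write $\gamma=P-G$.

Except in the names $\lambda',\lambda''$, a prime denotes the derivative with
respect to $\tau=\ln(m_{GUT}/Q)/8\pi^2$, where $Q$ is the renormalization scale.
Then $g_i^2=g_0^2/(1+b_ig_0^2\tau)$ with $b_i=(\frac{33}5,1,-3)$, and the
gaugino masses are $M_i=Mg_i^2/g_0^2$. We assume $3g_0^2\tau<1$. Since
$g_i^2M_i=M(\tau g_i^2)'$ and $2g_i^2M_i^2=M^2(\tau^2g_i^2)''$, the 1--loop RGE
of \cite{MV} read
\begin{align}
Y'&=-\tfrac12\gamma\cdot Y,\label{rgY}\\
h'&=-\tfrac12\gamma\cdot h-[B(h,Y)+M(\tau G)']\cdot Y,\label{rgh}\\
\cL m^2&=-\mathsf S(h,h)+M^2(\tau^2G)'',\qquad \cL v\equiv v'+\mathsf Hv .
\label{rgm}
\end{align}
The equations for $\mu$ and $b$ are (\ref{rgY}) and (\ref{rgh}), with the same
matrices acting on $\mu,b$ instead of $Y,h$. At $\tau=0$ we impose
\begin{equation}
h=A_0Y,\qquad b=B_0\mu,\qquad m^2=m_0^2,\label{bc}
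\end{equation}
with $A_0$ and $M$ real. The tensor $Y$ is complex and arbitrary. The
hypercharge trace of $m^2$ vanishes initially and obeys a homogeneous equation,
so it has been omitted from (\ref{rgm}).

The solution will involve four functions of the gauge couplings alone,
\begin{equation}
c_a=\frac{F_a}{E_a},\qquad E_a=\exp\int_0^\tau G_a,\qquad F_a=\int_0^\tau E_a .
\end{equation}
From this definition and from (\ref{rgY}),
\begin{equation}
c_a'=1-G_ac_a,\qquad P_a'=G_aP_a-\mathsf H_aP,\qquad
P'=2\mathsf S(Y,Y')=-\mathsf H\gamma .\label{basic}
\end{equation}

Below, $\langle\,,\rangle$ and $\|\cdot\|$ are the Euclidean product and norm,
summed over all indices including gauge ones. A flavour block of $v$ therefore
has operator norm at most $\|v\|/\sqrt{d_S}$. It is convenient to view a tensor
as a rectangular matrix with row index $i$ and column index $(p,q)$. Then
$B(X,Z)=\frac12XZ^\dagger$ and $v\cdot X=vX+X\hat v$, where
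$\hat v=(v\otimes1+1\otimes v)^T$. With $T_a(v)=\frac12Y_a\hat vY_a^\dagger$,
\begin{equation}
B(v\cdot Y_a,Y_a)=vP_a+T_a(v),\qquad
\mathsf H_av=\tfrac12\{v,P_a\}+T_a(v).\label{HT}
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{For Hermitian $v$ and $z$,}
\begin{align}
\Tr[v\,\mathsf S(X,Z)]&=\tfrac16\,\mathrm{Re}\langle v\cdot X,Z\rangle,\label{tr}\\
\mathsf S(z\cdot v\cdot Y,Y)-\mathsf S(z\cdot Y,v\cdot Y)
&=\tfrac12[z,[v,P]].\label{comm}
\end{align}
\emph{If $v(0)=0$ and $I=\int_0^\tau\|\cL v\|$, then}
\begin{equation}
\|v(\tau)\|\le I,\qquad \int_0^\tau\|v\cdot Y\|^2\le3I^2 .\label{energy}
\end{equation}

\noindent\emph{Proof.} Equation (\ref{tr}) follows from the symmetry of the
tensors. Multiplying out the rectangular matrices gives
\[
B(z\cdot v\cdot Y,Y)-B(v\cdot Y,z\cdot Y)=zvP-vPz+\Big[z,\sum_aT_a(v)\Big].
\]
The commutator is anti-Hermitian, and the Hermitian part of the rest is
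(\ref{comm}). By (\ref{tr}),
$\frac12(\|v\|^2)'+\frac16\|v\cdot Y\|^2=\Tr(v\,\cL v)\le\|v\|I'$. Dropping the
second term gives $\|v\|\le I$. The right side is then at most $II'$, and
integration gives the other bound. $\square$

\medskip
The next lemma uses the following constants, with rows and columns ordered as
$u,d,e,w$:
\begin{equation}
\Gamma=\begin{pmatrix}6&1&0&2\\1&6&1&2\\0&6&4&0\\2&4&0&6\end{pmatrix},\qquad
\begin{array}{ll}r_{ud}=\sqrt{60},& r_{uw}=\sqrt{192},\\
r_{de}=\sqrt{198},& r_{dw}=\sqrt{384},\\ r_{ue}=0,& r_{ew}=0.\end{array}
\end{equation}

\noindent\textbf{Lemma 2.}
\emph{(i) $\|\mathsf S(X,Z)\|\le\|X\|\|Z\|/\sqrt{18}$,
$\ \|v\cdot X_a\|\le\sqrt3\|v\|\|X_a\|$, and
$\|\mathsf H_av\|\le\eta_ax_a\|v\|$.}

\emph{(ii) On tensors of class $a$, the Hermitian map $X\mapsto P_b\cdot X$ has
its spectrum in $[0,\Gamma_{ab}x_b]$.}

\emph{(iii) For $a\ne b$, $\|T_a(P_b)-T_b(P_a)\|\le r_{ab}x_ax_b$. The bound
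persists if one of the four factors $Y$ in each term is replaced by a tensor $X$
of the same class, with $|X|$ in place of the corresponding $\sqrt x$.}

\medskip\noindent\emph{Proof.} Let $n_{aS}$ be the number of legs of species $S$
in class $a$. Summing over gauge indices shows that the $S$ block of
$B(X_a,X_a)$ has flavour trace $n_{aS}\nu_{aS}|X_a|^2$, with $\nu_{aS}$ as in
Table~\ref{tab1}. Its eigenvalues are at most $\nu_{aS}|X_a|^2$. For $n_{aS}=2$
this holds because the nonzero singular values of an antisymmetric matrix come
in pairs. Hence the $S$ block contributes at most $\omega_{aS}|X_a|^2|Z_a|^2$ to
$\|B(X_a,Z_a)\|^2$, where $\omega_{aS}=d_Sn_{aS}\nu_{aS}^2$. The traces also
give $\|X_a\|^2=36|X_a|^2$ for $a=u,d,w$, and $\|X_e\|^2=12|X_e|^2$.

The first bound in (i) thus holds in each class with constant $1/6$ or
$\sqrt8/12=1/\sqrt{18}$, and Cauchy--Schwarz sums the classes. Cauchy--Schwarz
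over the species gives $\|v\cdot X_a\|\le\theta_a\|v\|\|X_a\|$, with
$\theta_a^2=\sum_Sn_{aS}^2/d_S=1,1,3,\frac53$. By (\ref{tr}), $\mathsf H_a$ is
symmetric with quadratic form $\|v\cdot Y_a\|^2/6$. Its norm is therefore at
most $\theta_a^2\|Y_a\|^2/6=\eta_ax_a$.

Part (ii) follows from $\Gamma_{ab}=\sum_Sn_{aS}\nu_{bS}$.

For (iii), two classes share at most one species $S_0$. If they share none, both
terms vanish. Otherwise the $S$ block of $T_a(P_b)$ has squared norm at most
$(m\nu_{bS_0})^2\omega_{aS}x_a^2x_b^2$, where $m$ counts the $S_0$ legs among the
two contracted ones. The matrices $T_a(P_b)$ and $T_b(P_a)$ occupy different
blocks, so the squares add:
\begin{gather*}
r_{ud}^2=30+30,\qquad r_{uw}^2=4\cdot24+4\cdot24,\\
r_{de}^2=18+9(4+4\cdot4),\qquad r_{dw}^2=4\cdot24+4(4\cdot12+24).
\end{gather*}
Only the norms of the individual factors were used, which proves the last
statement. $\square$

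\section{Results}

Put $\hat A=A_0+M$ and $\hat m^2=3m_0^2-M^2$, and define the flavour independent
coefficients
\begin{align}
p_a&=(3m_0^2+A_0^2+2A_0M)\,c_a-2A_0M\tau+M^2\tau^2G_a,\\
q_{ab}&=\hat A^2c_ac_b-2\hat AM\tau c_b+M^2\tau^2,\qquad
\beta_a=M\tau-\hat Ac_a .
\end{align}
Note that $q_{aa}=\beta_a^2$. The error will be measured by
\begin{equation}
\varepsilon=\sum_{a<b}r_{ab}\int_0^\tau|c_a-c_b|\,x_ax_b,\qquad
\sigma=\sup_{[0,\tau]}\max_a\sum_b\Gamma_{ab}c_bx_b,\qquad
j=\max(1,\sigma-1)+\sqrt3\,\varepsilon .
\end{equation}
Theorem 2 will bound these quantities without any integration of the RGE.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $Y(0)$, the solution of
(\ref{rgY})--(\ref{bc}) is}
\begin{gather}
m^2=m_0^2+M^2(\tau^2G)'-\sum_ap_aP_a+\sum_{a,b}q_{ab}\,\mathsf H_aP_b+\Delta,
\label{main}\\
h=A_0Y+\Theta\cdot Y,\qquad b=B_0\mu+\Theta\cdot\mu,\qquad
\Theta=-M\tau G+\sum_a\beta_aP_a-\hat A\Delta_K .\label{mainh}
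\end{gather}
\emph{All couplings are taken at the scale $\tau$, and the remainders obey}
\begin{equation}
\|\Delta_K\|\le\varepsilon,\qquad
\|\Delta\|\le\varepsilon\Big[|\hat m^2|+\big(2j+\tfrac53\big)\hat A^2
+\sum_a\eta_ax_a\big|\hat A(\hat Ac_a-2M\tau)\big|\Big].\label{bound}
\end{equation}
\emph{If $P_aP_b=0$ for all $a\ne b$ at one scale, then $\Delta_K=\Delta=0$ at
all scales, and}
\begin{equation}
m^2=m_0^2+M^2(\tau^2G)'
+\sum_a\Big\{-p_aP_a+\beta_a^2\big[P_a^2+T_a(P_a)\big]\Big\}.\label{exact}
\end{equation}

\noindent\emph{Proof. Step 1: reduction to two matrices.} Define Hermitian
matrices $K$ and $N$, vanishing at $\tau=0$, and tensors $J$ and $V$ by
\begin{equation}
\cL K=P,\qquad J=Y-K\cdot Y,\qquad \cL N=\mathsf S(J,J),\qquad V=Y+2\tau Y' .
\end{equation}
In particular $K'=\mathsf S(J,Y)$. We claim that
\begin{equation}
\Theta=M\tau\gamma-\hat AK,\qquad
m^2=m_0^2-\hat m^2K-\hat A^2N+2\hat AM\tau K'-M^2(\tau^2\gamma)'
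\label{red}
\end{equation}
give the exact solution, in which $h=A_0Y+\Theta\cdot Y=\hat AJ-MV$. The initial
conditions clearly hold.

Let $\Omega=\frac12[P,K]$. From (\ref{basic}), (\ref{HT}) and $[\gamma,P]=0$ we
find $B(J,Y)=K'+\Omega$ and $B(V,Y)=(\tau P)'$. Therefore
\[
\Theta'+\tfrac12[\gamma,\Theta]=M(\tau\gamma)'-\hat A(K'+\Omega)
=-B(h,Y)-M(\tau G)' .
\]
Differentiating $h=A_0Y+\Theta\cdot Y$ gives
$h'=-\frac12\gamma\cdot h+(\Theta'+\frac12[\gamma,\Theta])\cdot Y$, which is
(\ref{rgh}). The same computation applies to $b$.

For the masses, (\ref{comm}) with $v=\gamma$ gives
$\mathsf H'z=2\mathsf S(z\cdot Y,Y')$ for every Hermitian $z$. Differentiating
$K'+\mathsf HK=P$ and $P'+\mathsf H\gamma=0$ then gives
\[
K''+\mathsf HK'=2\mathsf S(J,Y'),\qquad
P''+\mathsf H\gamma'=4\mathsf S(Y',Y').
\]
Consequently
\[
\cL\,1=3P,\qquad \cL(\tau K')=\mathsf S(J,V),\qquad
\cL\big[(\tau^2\gamma)'\big]=P+\mathsf S(V,V)-(\tau^2G)'' .
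\]
When $\cL$ is applied to the mass formula in (\ref{red}), the terms proportional
to $P$ cancel. What remains is
$-\mathsf S(\hat AJ-MV,\hat AJ-MV)+M^2(\tau^2G)''$, which is (\ref{rgm}).

\emph{Step 2: the matrices $K$ and $N$.} Let $K_0=\sum_ac_aP_a$ and
$\Delta_K=K-K_0$. By (\ref{basic}), $K_0'=P-\sum_ac_a\mathsf H_aP$. Hence
\begin{equation}
\cL\Delta_K=R,\qquad
R=\sum_ac_a\mathsf H_aP-\mathsf HK_0
=\sum_{a<b}(c_a-c_b)\big[T_a(P_b)-T_b(P_a)\big].\label{eK}
\end{equation}
The terms with $a=b$ have cancelled, whatever the flavour structure. This
cancellation is the reason why a closed form exists.

Let $\delta$ denote the derivative of a polynomial in $Y,Y^*$ in the direction
$\delta Y=J/2$, at fixed $c_a$. Then
$\delta P_a=\mathsf S(J_a,Y_a)=P_a-\mathsf H_aK$ and $\delta P=K'$. The
definition of $J$ gives $J'=-\frac12\gamma\cdot J-(\delta P+\Omega)\cdot Y$.
Since $\Omega$ is anti-Hermitian, the first equation of (\ref{HT}) gives
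$\mathsf S(\Omega\cdot Y_a,Y_a)=\frac12[\Omega,P_a]$. It follows that
\begin{align*}
(\delta P_a)'&=G_a\,\delta P_a-\delta(\mathsf H_aP)-\tfrac12[\Omega,P_a],\\
(\delta K_0)'&=\delta P-\mathsf H\,\delta K_0-(\delta\mathsf H)K_0-\delta R
-\tfrac12[\Omega,K_0].
\end{align*}
Equation (\ref{comm}) with $z=K_0$ and $v=K$ yields
\[
(\delta\mathsf H)K_0=\tfrac12\mathsf S(K_0\cdot J,Y)+\tfrac12\mathsf S(K_0\cdot Y,J)
=\mathsf S(K_0\cdot Y,J)+\tfrac12[K_0,\Omega].
\]
The commutators cancel, leaving
$\cL\,\delta K_0=\delta P-\mathsf S(K_0\cdot Y,J)-\delta R$. On the other hand,
$\cL N=\delta P-\mathsf S(K\cdot Y,J)$. Thus $\Delta_N=N-\delta K_0$ satisfies
\begin{equation}
\cL\Delta_N=\delta R-\mathsf S(\Delta_K\cdot Y,J).\label{eN}
\end{equation}
Now insert $K=K_0+\Delta_K$, $N=\sum_ac_a(P_a-\mathsf H_aK)+\Delta_N$,
$K'=P-\mathsf HK$ and (\ref{basic}) into (\ref{red}). This gives (\ref{main})
and (\ref{mainh}), with
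\begin{equation}
\Delta=-\hat m^2\Delta_K-\hat A^2\Delta_N
+\sum_a\hat A(\hat Ac_a-2M\tau)\,\mathsf H_a\Delta_K .\label{Delta}
\end{equation}

\emph{Step 3: estimates.} Lemma 2(iii), (\ref{eK}) and (\ref{energy}) give
$\|\Delta_K\|\le\varepsilon$ and $\int\|\Delta_K\cdot Y\|^2\le3\varepsilon^2$.
By Lemma 2(ii), the map $X\mapsto K_0\cdot X$ has its spectrum in $[0,\sigma]$.
With Lemma 2(i) this gives $|J_a|\le j|Y_a|$ on $[0,\tau]$. As $R$ is quartic
and $\delta Y=J/2$, Lemma 2(iii) gives $\int\|\delta R\|\le2j\varepsilon$.

Next, (\ref{tr}) and $K'=\mathsf S(J,Y)$ imply
$(2\Tr K-3\Tr K^2)'=\mathrm{Re}\langle Y-K\cdot Y,J\rangle=\|J\|^2$. Each of the
49 eigenvalues $k$ of $K$ has $2k-3k^2\le\frac13$, so $\int\|J\|^2\le49/3$.
Lemma 2(i) and Cauchy--Schwarz now give
\[
\int\|\mathsf S(\Delta_K\cdot Y,J)\|
\le\frac1{\sqrt{18}}\,\sqrt3\,\varepsilon\,\frac7{\sqrt3}\le\frac53\varepsilon .
\]
By (\ref{eN}) and (\ref{energy}), $\|\Delta_N\|\le(2j+\frac53)\varepsilon$. The
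bound (\ref{bound}) follows from (\ref{Delta}).

Finally, suppose that $P_aP_b=0$ for all $a\ne b$ at one scale. The ranges of
the $P_a$ are then orthogonal gauge invariant subspaces, and each $Y_a$ has all
its indices in its own subspace. Such tensors form a linear space which is
preserved by (\ref{rgY}) and on which $R$ vanishes identically. Hence $K=K_0$.
Then $J$ lies in the same linear space, so $\delta R=0$ and $\Delta_N=0$. Since
also $\mathsf H_aP_b=0$ for $a\ne b$, we obtain (\ref{exact}). $\square$

\medskip
Equation (\ref{exact}) is exact, for couplings of any size and phase, in each of
the following cases (couplings not listed are zero):
\begin{itemize}
\item all nine $\lambda$, with general $Y_E$ and $Y_U$;
\item all 27 $\lambda'$, with general $Y_D$;
\item all nine $\lambda''$;
\item the top coupling with the 18 $\lambda'$ that do not involve $Q_3$, or with
the six $\lambda''$ that do not involve $\bar U_3$.
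\end{itemize}
For the top coupling alone it reduces to the solution of \cite{ILM}. At
$A_0=-M$, $m_0^2=M^2/3$, the remainders in (\ref{main}) and (\ref{mainh}) drop
out for every $Y$, and one obtains the matrix form of the pure modulus formula
of \cite{CJO}.

To make (\ref{bound}) explicit we need control of the running couplings. Let
\begin{equation}
\rho_a=c_ax_a,\qquad \kappa_{ab}=\sup_{(0,\tau]}\frac{c_a}{c_b},\qquad
\ell_{ab}=\int_0^\tau\Big|\frac1{c_a}-\frac1{c_b}\Big| .
\end{equation}
Table~\ref{tab1} shows that $G_u\ge G_d\ge G_e$. Also $G_w\ge G_d$, because
convexity of $g_i^2$ as a function of $b_i$ gives
$\frac89g_3^2+\frac19g_1^2\ge g_0^2\ge g_2^2$. Since
$c_a=\int_0^\tau ds\,\exp(-\int_s^\tau G_a)$, the $c_a$ are ordered in the
opposite way, and $1\le\kappa_{ab}\le\exp\int_0^\tau\max(G_b-G_a,0)$. Using
$1/c_a=(\ln F_a)'$ we find
\begin{equation}
\ell_{ud}=\ln\frac{F_u}{F_d},\qquad \ell_{dw}=\ln\frac{F_w}{F_d},\qquad
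\ell_{de}=\ln\frac{F_d}{F_e},\qquad \ell_{uw}\le\ell_{ud}+\ell_{dw}.
\end{equation}

\noindent\textbf{Theorem 2.} \emph{(i) For every finite $Y(0)$, every flavour
basis, and every component $y$ of class $a$,}
\begin{equation}
x_a<\frac1{k_ac_a},\qquad |y|^2<\frac1{\Gamma_{aa}c_a}.\label{landau}
\end{equation}
\emph{Neither constant can be improved over the set of all $Y(0)$. In particular
$\varepsilon\le\sum_{a<b}r_{ab}\ell_{ab}/(k_ak_b)$ and
$\sigma\le\max_a\sum_b\Gamma_{ab}/k_b$, however large $Y(0)$ is.}

\emph{(ii) Suppose that the low energy couplings satisfy
$\sum_b\Gamma_{ab}\kappa_{ab}\rho_b(\tau)<1$ for all $a$. Then they stay finite
up to $m_{GUT}$, $\sigma<1$, and}
\begin{equation}
\varepsilon\le\sum_{a<b}r_{ab}\,\ell_{ab}\,\rho_a(\tau)\rho_b(\tau).\label{eps}
\end{equation}

\noindent\emph{Proof.} By (\ref{rgY}), $x_a'=x_a(G_a-\pi_a)$, where
$\pi_a=\langle P\cdot Y_a,Y_a\rangle/\|Y_a\|^2$. By (\ref{tr}) and
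Cauchy--Schwarz, the numerator is
\[
6\Tr(PP_a)\ge6\Tr P_a^2\ge6\sum_Sd_S(n_{aS}\nu_{aS}x_a)^2/f_S .
\]
Together with Lemma 2(ii), this gives
\begin{equation}
k_ax_a\le\pi_a\le\sum_b\Gamma_{ab}x_b ,\label{pi}
\end{equation}
with $k_a$ as in Table~\ref{tab1}. Trace inequalities of this kind were used for
heavy families in \cite{BDM}. The lower bound gives $(E_a/x_a)'\ge k_aE_a$, so
$E_a/x_a>k_aF_a$. This is the first bound in (\ref{landau}). It also shows that
the solution exists throughout the range of $\tau$.

The differential inequality is an equality when only class $a$ is present and
all blocks of $P_a$ are multiples of the identity. Examples are $Y_U\propto1$
for $u$, four trace-orthogonal unitary $3\times3$ matrices for $d$, the three
imaginary quaternion units as real $4\times4$ matrices for $e$, and
$\epsilon_{ijk}$ for $w$. Letting $x_a(0)\to\infty$ proves sharpness.

For the second bound we differentiate a maximum, as in \cite{Ham}. Let $s(\tau)$
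be the largest $|y|^2$ over all components of class $a$ and all flavour bases.
In a maximizing basis, every component that differs from the maximal one in a
single flavour index vanishes, since otherwise a rotation would increase $|y|$.
Only diagonal entries of $P$ then contribute to $y'$, and the three relevant
ones sum to at least $\Gamma_{aa}s$. The function $s$ is locally Lipschitz.
Wherever it is differentiable, its derivative equals that of $|y|^2$ in this
fixed basis. Thus $s'\le s(G_a-\Gamma_{aa}s)$ almost everywhere, and we
integrate as before. A single nonzero coupling shows sharpness.

For (ii), let $\zeta<1$ be the largest of the sums in the hypothesis. The upper
bound in (\ref{pi}) gives
$\rho_a'\ge x_a(1-\sum_b\Gamma_{ab}\kappa_{ab}\rho_b)$. As $\tau$ is lowered,
no $\rho_a$ can grow while the hypothesis holds, so the hypothesis persists.
Hence $x_a'\ge-\zeta x_a/c_a$ and $x_a=O(F_a^{-\zeta})$, which is integrable at
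$\tau=0$. By (\ref{pi}), $\pi_a$ is integrable as well, so $x_a(0)$ is finite.
The monotonicity of the $\rho_a$ gives $\sigma<1$ and (\ref{eps}). $\square$

\medskip
The second bound in (\ref{landau}) is the familiar Landau pole limit for an
isolated coupling. Perturbativity limits of this type are tabulated coupling by
coupling in \cite{ADD99}. Theorem 2 shows that at one loop no combination of
other couplings and phases can relax the limit for an isolated coupling.

We now turn to the benchmark of \cite{GK}, $m_0=A_0=M=500$ GeV. We take
$g_0^2=1/2$ and $\tau=2/5$, which gives gaugino masses of 216, 417 and 1250 GeV,
close to the 210, 415 and 1290 GeV found there. Table~\ref{tab2} lists the
coefficients. The integrals $F_a$ were evaluated by hand, using Simpson's rule
on eight intervals. They give $\ell_{ud}=0.038$, $\ell_{dw}=0.150$ and
$\ell_{de}=0.772$. With classes $u$ and $d$ alone, Theorem 2(i) gives
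$\varepsilon<0.043$ all the way up to the Landau pole.

\begin{table}[h]
\caption{\label{tab2}Coefficients for $g_0^2=1/2$, $\tau=2/5$ and $m_0=A_0=M$.
The last two columns are the limits (\ref{landau}).}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$a$ & $G_a$ & $E_a$ & $F_a$ & $c_a$ & $p_a/M^2$ & limit on $|y|$ & limit on $x_a$\\
\hline
$u$ & 8.10 & 9.84 & 1.39 & 0.141 & 1.35 & 1.09 & 1.77\\
$d$ & 8.02 & 9.35 & 1.34 & 0.143 & 1.34 & 1.08 & 3.99\\
$e$ & 1.64 & 2.17 & 0.619 & 0.285 & 1.17 & 0.94 & 2.11\\
$w$ & 10.17 & 12.75 & 1.56 & 0.122 & 1.56 & 1.17 & 2.46
\end{tabular}
\end{ruledtabular}
\end{table}

Consider low energy couplings with $x_u\le0.93$ and $x_d,x_e,x_w\le0.1$. The
sums in Theorem 2(ii) are below 0.85, and $\varepsilon<0.01$. The bracket in
(\ref{bound}) is below $25M^2$, so
\begin{equation}
\|\Delta\|\le M^2\,(0.14\,x_d+1.1\,x_w+12\,x_dx_e+1.3\,x_dx_w).\label{num}
\end{equation}
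For comparison, a single $\lambda'$ or $\lambda''$ contributes a term
$p_aP_a$ of norm $8.1M^2|\lambda'|^2$ or $9.4M^2|\lambda''|^2$.

Now fix $Y_t=0.9598$, $Y_b=0.0937$ and $Y_\tau=0.0527$ at the low scale, as in
\cite{GK}. Let all 45 couplings be arbitrary complex numbers of modulus at most
0.015. Then $x_d\le0.0149$, $x_e\le0.0049$ and $x_w\le0.0021$. We compare the
$3\times3$ sfermion mass matrices and the two Higgs soft masses with their MSSM
values, in operator norm. There are three contributions to the difference.
\begin{itemize}
\item The quadratic term of (\ref{main}) changes by at most
$\sum_ap_a\nu_{aS}z_a$, where $z_a$ is the $R$-parity violating part of $x_a$.
This is largest for the slepton doublets, where it is $0.027M^2$. For the other
blocks it is at most $0.023M^2$.
\item The quartic term with $a=b=u$ does not change. By (\ref{HT}), the others
are bounded in block $S$ by
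$\sum_{(a,b)\ne(u,u)}\nu_{aS}x_a|q_{ab}|\Gamma_{ab}x_b$. This is below
$0.001M^2$ in each of the two models.
\item By (\ref{num}), the two remainders together contribute at most
$0.007M^2/\sqrt{d_S}$.
\end{itemize}
No block therefore moves by more than $0.034M^2$, which is 2.3\% of the slepton
doublet mass squared, $1.49M^2$. Conversely, take all $\lambda'_{ijk}=0.015$.
The slepton block of $P_d$ then has the eigenvalue $3z_d$, and the slepton mass
matrix moves by at least $0.024M^2-0.007M^2=0.017M^2$. The smallness of the
effect seen in \cite{GK} thus holds for every flavour structure, and its worst
case is determined within a factor of two.

Equation (\ref{mainh}) also gives the misalignment between $b$ and $\mu$, which
is a source of sneutrino vacuum expectation values \cite{Nardi}. Suppose that
(\ref{exact}) applies and only one class $a=d$ or $e$ couples to the $L$ fields.
Then $b$ and $\mu$ are exactly aligned when $\beta_a=0$, that is at
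\begin{equation}
A_0=M\,(\tau/c_a-1),
\end{equation}
whatever the size and flavour of the couplings. For $M=500$ GeV,
Table~\ref{tab2} gives $A_0\approx900$ GeV for $\lambda'$ and $A_0\approx200$ GeV
for $\lambda$. These are the values near which Dreiner, Hanussek and Grab
\cite{DHG} found numerically that the tree level neutrino mass induced by
$\lambda'_{233}$ or $\lambda_{233}$ is suppressed. The agreement is a
consistency check only, since that mass also depends on the $L_i$--$H_1$ entries
of (\ref{main}).

\section{Final remarks}

The 1--loop soft terms of the $R$-parity violating MSSM with universal boundary
conditions are given by (\ref{main}) and (\ref{mainh}) for arbitrary couplings.
Apart from the remainder, all dependence on flavour enters through $P_a$ and
$\mathsf H_aP_b$, evaluated at the low scale. The remainder arises only when
operators with different gauge charges share a field, and it is bounded by
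(\ref{bound}) together with Theorem 2.

These statements concern the running parameters defined by the 1--loop
equations. Threshold effects and 2--loop terms are not covered by our bounds.
The latter were found in \cite{GK} to change the spectrum by a few percent, so
precision work at a given parameter point still requires the equations of
\cite{JJK}. We do not claim that the constants in (\ref{bound}) are optimal.

\begin{thebibliography}{99}
\bibitem{GK} M. G\'o\'zd\'z and W. A. Kami\'nski, hep-ph/0305039.
\bibitem{ADD03} B. C. Allanach, A. Dedes and H. K. Dreiner, hep-ph/0309196.
\bibitem{JJK} I. Jack, D. R. T. Jones and A. F. Kord, hep-ph/0505238.
\bibitem{AB} B. C. Allanach and M. A. Bernhardt, arXiv:0903.1805.
\bibitem{Dercks} D. Dercks, H. K. Dreiner, M. E. Krauss, T. Opferkuch and
A. Reinert, arXiv:1706.09418.
\bibitem{ILM} L. E. Ib\'a\~nez, C. L\'opez and C. Mu\~noz, Nucl. Phys. B
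\textbf{256}, 218 (1985).
\bibitem{BS} Ph. Brax and C. A. Savoy, hep-ph/9503306.
\bibitem{COPW} M. Carena, M. Olechowski, S. Pokorski and C. E. M. Wagner,
Nucl. Phys. B \textbf{426}, 269 (1994).
\bibitem{CK} S. Codoban and D. I. Kazakov, Eur. Phys. J. C \textbf{13}, 671 (2000).
\bibitem{AM} G. Auberson and G. Moultaka, Eur. Phys. J. C \textbf{12}, 331 (2000).
\bibitem{KM} D. I. Kazakov and G. Moultaka, Nucl. Phys. B \textbf{577}, 121 (2000).
\bibitem{MM} Y. Mambrini and G. Moultaka, hep-ph/0112353.
\bibitem{CJO} K. Choi, K. S. Jeong and K. Okumura, hep-ph/0504037, Eq.~(3.4).
\bibitem{spurion} I. Jack and D. R. T. Jones, Phys. Lett. B \textbf{415}, 383
(1997); L. A. Avdeev, D. I. Kazakov and I. N. Kondrashuk, Nucl. Phys. B
\textbf{510}, 289 (1998); G. F. Giudice and R. Rattazzi, Nucl. Phys. B
\textbf{511}, 25 (1998); D. I. Kazakov, Phys. Lett. B \textbf{449}, 201 (1999).
\bibitem{JJ} I. Jack and D. R. T. Jones, Phys. Lett. B \textbf{443}, 177 (1998).
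\bibitem{MV} S. P. Martin and M. T. Vaughn, Phys. Rev. D \textbf{50}, 2282
(1994); erratum \textbf{78}, 039903 (2008).
\bibitem{BDM} J. Bagger, S. Dimopoulos and E. Mass\'o, Nucl. Phys. B
\textbf{253}, 397 (1985).
\bibitem{Ham} R. S. Hamilton, J. Diff. Geom. \textbf{24}, 153 (1986).
\bibitem{ADD99} B. C. Allanach, A. Dedes and H. K. Dreiner, hep-ph/9906209.
\bibitem{Nardi} E. Nardi, hep-ph/9610540.
\bibitem{DHG} H. K. Dreiner, M. Hanussek and S. Grab, arXiv:1005.3309.
\end{thebibliography}

\end{document}
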